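\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Cu}{Cu}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\stHom}{${}^*$-homomorphism}
\newcommand{\CuSgp}{$\mathrm{Cu}$-semigroup}
\newcommand{\CuMor}{$\mathrm{Cu}$-morphism}
\newcommand{\CuBimor}{$\mathrm{Cu}$-bimorphism}

\title{A product formula for compositions of pure maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L80}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bosa and Vilalta that an almost
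divisible morphism of Cuntz semigroups, followed by an almost unperforated
one, factors through the tensor product of its domain with
$\Cu(\mathcal{Z})$.

The proof writes the required bimorphism as a supremum of products in which
each factor depends on only one variable. Additivity then comes from the
distributive law.
\end{abstract}
\maketitle

\section{Introduction}

Absorption of the Jiang--Su algebra $\mathcal{Z}$ is the regularity
hypothesis behind the classification of simple nuclear \ca{s}. Its
counterpart in the Cuntz semigroup is Winter's \emph{pureness} \cite{Win12},
which combines almost divisibility with almost unperforation. Antoine, Perera
and Thiel made the analogy exact by proving that a \CuSgp{} has these two
properties precisely when it absorbs $Z=\Cu(\mathcal{Z})$; see
\cite[Theorem~7.3.11]{APT18}.

It is often useful to impose regularity on a map instead of an algebra, as in
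Gabe's work on $\mathcal{O}_2$-stability \cite{Gab20}. In this spirit, Bosa
and Vilalta \cite{BV25} introduced pure \stHom{s}. Their main result is the
following factorization. (References to \cite{BV25}, and comparisons with it,
are to the arXiv version.)

\begin{thm}[{\cite[Theorem~5.7]{BV25}; cf.~\ref{cor:Algebras}}]
For pure \stHom{s} $\theta_1\colon A_1\to A_2$ and $\theta_2\colon A_2\to B$,
some \CuMor{} $\beta$ completes the commutative triangle
\[
\xymatrix{
\Cu(A_1)\ar[rr]^{\Cu(\theta_2\theta_1)}\ar[rd]_{-\otimes 1} && \Cu(B)\\
& \Cu(A_1)\otimes\Cu(\mathcal{Z})\ar[ru]_{\beta}
}
\]
\end{thm}

They deduce it from a stronger statement about abstract Cuntz semigroups,
which is the one we prove.

\begin{thm}[{\cite[Theorem~5.5]{BV25}; cf.~\ref{thm:Main}}]
If $\varphi_1\colon S_1\to S_2$ is an almost divisible generalized \CuMor{}
and $\varphi_2\colon S_2\to T$ is an almost unperforated one, then
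$\varphi_2\varphi_1=\beta(-\otimes 1)$ for a generalized \CuMor{}
$\beta\colon S_1\otimes Z\to T$. When $\varphi_1$ and $\varphi_2$ are
\CuMor{s}, $\beta$ can be taken to be a \CuMor{}.
\end{thm}

The problem is to define `$t$ times $\varphi_2\varphi_1(x)$' for real $t>0$,
additively in both $x$ and $t$. In \cite{BV25} this element is approached by
elements that depend on $x$ and $t$ together. Additivity is split into four
inequalities, each with its own choice of fractions and its own
approximations in $S_1$ and $S_2$. A separate extension lemma then joins the
compact and soft parts of $Z$.

Our approach is to separate the variables. Choose $z_n\in S_2$ to be roughly
an $n$-th part of $\varphi_1(x)$, without reference to $t$. Choose integers
$k_n$ with $k_n/n$ tending to $t$ from below, without reference to $x$. We
show in Section~\ref{sec:Formula} that
\[
\alpha(x,t)=\sup_n k_n\varphi_2(z_n)
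\]
exists and is the same for \emph{all} such choices. Choices of either kind
can be added term by term, so the four inequalities are replaced by two
instances of the distributive law. The remaining verifications are short and
need no extension lemma; they are carried out in Section~\ref{sec:Factor}.
The only result quoted in the proof is the universal property of the tensor
product.

Several ingredients come from earlier work. Defining $\alpha(x,t)$ as a
supremum of fractional parts goes back to \cite[Proposition~7.3.10]{APT18},
which treats identity maps, and our set $D(x,t)$ is a variant of the set in
\cite[Lemma~5.3]{BV25}. The cross-multiplication in Lemma~\ref{lma:Bound},
and its use for the relation $\ll$, correspond to \cite[Lemma~5.2]{BV25}.
Closest to our formula is a step in Fu's proof of \cite[Theorem~C]{Fu26}.
There, rational multiples of the unit class of a simple algebra of stable
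rank one are defined as suprema of integer multiples of one compatibly chosen
sequence of divisors, and this gives additivity in the scalar. What we add is
independence of the choices, with no compatibility required between the
$z_n$. This is what gives additivity in both variables.

\section{Preliminaries}

We write $\NN=\{0,1,2,\ldots\}$, and index sequences by $n\geq 1$.

\begin{pgr}[Abstract Cuntz semigroups]
Let $S$ be a partially ordered abelian monoid whose least element is $0$. The
relation $x'\ll x$ means that every increasing sequence whose supremum
dominates $x$ has a term dominating $x'$. Following \cite{CEI08}, $S$ is a
\emph{\CuSgp{}} when
\begin{itemize}
\item[(O1)] suprema of increasing sequences exist;
\item[(O2)] each $x\in S$ has the form $\sup_n x_n$ with $x_n\ll x_{n+1}$ for
all $n$;
\item[(O3)] $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$;
\item[(O4)] suprema of increasing sequences are additive.
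\end{itemize}
For a sequence as in (O2) we have $x_n\ll x$ for all $n$, and each $x'\ll x$
satisfies $x'\ll x_n$ for all large $n$.

A \emph{generalized \CuMor{}} is a map between \CuSgp{s} that preserves zero,
addition, order and suprema of increasing sequences. It is a \emph{\CuMor{}}
if it preserves $\ll$ as well. The Cuntz semigroup $\Cu(A)$ of a \ca{} is a
\CuSgp{}. Moreover, \stHom{s} induce \CuMor{s}, and completely positive
contractive (cpc.) order-zero maps induce generalized ones; see
\cite{CEI08,WZ09,APT18}.
\end{pgr}

\begin{pgr}[Almost increasing sequences]\label{pgr:AlmInc}
Call a sequence in a \CuSgp{} \emph{almost increasing} if each of its terms
lies below all but finitely many terms. Such a sequence has the same upper
bounds as any of its subsequences. If $(u_n)$ and $(v_n)$ are almost
increasing, then so is $(u_n+v_n)$, and we can pick $n_1<n_2<\ldots$
recursively so that all three increase along these indices. By (O1) and (O4),
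all three have suprema, and
\begin{equation}\label{eq:Sum}
\sup_n(u_n+v_n)=\sup_n u_n+\sup_n v_n.
\end{equation}
\end{pgr}

\begin{pgr}[Pure maps]
As in \cite[Definition~3.2]{BV25}, a generalized \CuMor{} $\psi\colon S\to T$
is called
\begin{itemize}
\item \emph{almost divisible} if, given $x'\ll x$ and $n\in\NN$, some
$z\in T$ satisfies $\psi(x')\leq(n+1)z$ and $nz\leq\psi(x)$;
\item \emph{almost unperforated} if $(n+1)x\leq ny$, with $n\in\NN$, forces
$\psi(x)\leq\psi(y)$.
\end{itemize}
Both requirements hold automatically for $n=0$. A cpc.\ order-zero map
$\theta$ is \emph{pure} when $\Cu(\theta)$ has both properties.
\end{pgr}

\begin{pgr}[The semigroup $Z$]
We identify $\Cu(\mathcal{Z})$ with $Z=\NN\sqcup(0,\infty]$; see
\cite[Section~7.3]{APT18}. The elements of $\NN$ are called \emph{compact}
and those of $(0,\infty]$ \emph{soft}. Sums are computed numerically, and are
soft exactly when some summand is. Each part has its usual order. For compact
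$j$ and soft $t$, we have $t\leq j$ in $Z$ when this holds numerically, and
$j\leq t$ in $Z$ when $j<t$ numerically. Compact elements satisfy $j\ll j$,
while for soft elements $s\ll t$ means $s<t$. In $x\otimes 1$, the element
$1$ is the compact one.
\end{pgr}

\begin{pgr}[Tensor products]\label{pgr:Tensor}
Let $S,R,T$ be \CuSgp{s}. A map $\alpha\colon S\times R\to T$ is a
\emph{generalized \CuBimor{}} if it is a generalized \CuMor{} in each
variable. It is a \emph{\CuBimor{}} if moreover
$\alpha(x',r')\ll\alpha(x,r)$ whenever $x'\ll x$ and $r'\ll r$.

We use the universal property of $S\otimes R$ from
\cite[Theorem~6.3.3]{APT18}: for each generalized \CuBimor{} $\alpha$ there
is a generalized \CuMor{} $\beta\colon S\otimes R\to T$ with
$\beta(x\otimes r)=\alpha(x,r)$, and $\beta$ is a \CuMor{} if $\alpha$ is a
\CuBimor{}.
\end{pgr}

\section{The product formula}\label{sec:Formula}

This section establishes the formula announced in the introduction
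(Proposition~\ref{prp:Formula}). We fix generalized \CuMor{s}
$\varphi_1\colon S_1\to S_2$ and $\varphi_2\colon S_2\to T$, the first almost
divisible and the second almost unperforated.

\begin{dfn}\label{dfn:Seq}
Let $x\in S_1$ and $t\in(0,\infty]$.
\begin{itemize}
\item[(i)] A \emph{dividing sequence} for $x$ is a sequence of pairs
$(x_n,z_n)\in S_1\times S_2$ with $x_n\ll x_{n+1}$ and $\sup_n x_n=x$, such
that
\[
\varphi_1(x_n)\leq(n+1)z_n
\quad\text{and}\quad
nz_n\leq\varphi_1(x_{n+1})
\quad\text{for all }n.
\]
\item[(ii)] A \emph{numerator sequence} for $t$ is a sequence $(k_n)$ in
$\NN$ such that $k_n/n<t$ for all $n$ and $k_n/n\to t$.
\end{itemize}
\end{dfn}

Dividing sequences exist by (O2) and the almost divisibility of $\varphi_1$.
For a numerator sequence, take $k_n=\lceil nt\rceil-1$, or $k_n=n^2$ if
$t=\infty$.

Both notions respect termwise sums. By (O3) and (O4), the sum of dividing
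sequences for $x$ and $v$ is one for $x+v$. Likewise, the sum of numerator
sequences for $s$ and $t$ is one for $s+t$.

To compare different choices we use a set that involves none of them. For
$x\in S_1$ and $t\in(0,\infty]$, put
\[
D(x,t)=\bigl\{\varphi_2(y) \bigm| my\leq l\varphi_1(x')
\text{ for some } x'\ll x \text{ and } l/m<t\bigr\},
\]
where $y\in S_2$, and $l\geq 0$ and $m\geq 1$ are integers.

\begin{lma}\label{lma:Bound}
Let $x\in S_1$ and $t\in(0,\infty]$.
\begin{enumerate}
\item Each element of $D(x,t)$ lies in $D(x',s)$ for some $x'\ll x$ and
$s\in(0,t)$.
\item If $z\in S_2$ and $k,n\in\NN$ satisfy $\varphi_1(x)\leq(n+1)z$ and
$t\leq k/(n+1)$, then $k\varphi_2(z)$ is an upper bound for $D(x,t)$.
\end{enumerate}
\end{lma}
\begin{proof}
Suppose that $my\leq l\varphi_1(x'')$ with $x''\ll x$ and $l/m<t$. For (1),
choose $x'$ and $s$ with $x''\ll x'\ll x$ and $l/m<s<t$. For (2), the integer
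$p=l(n+1)$ is strictly smaller than $km$, so
\[
(p+1)y\leq kmy\leq kl\varphi_1(x)\leq p(kz).
\]
As $\varphi_2$ is almost unperforated, $\varphi_2(y)\leq k\varphi_2(z)$.
\end{proof}

\begin{prp}\label{prp:Formula}
Let $(x_n,z_n)$ be any dividing sequence for $x\in S_1$, and $(k_n)$ any
numerator sequence for $t\in(0,\infty]$. Then $(k_n\varphi_2(z_n))$ is almost
increasing, $D(x,t)$ has a supremum, and
\begin{equation}\label{eq:Formula}
\sup D(x,t)=\sup_n k_n\varphi_2(z_n).
\end{equation}
\end{prp}
\begin{proof}
Every term $k_n\varphi_2(z_n)$ belongs to $D(x,t)$, because
$n(k_nz_n)\leq k_n\varphi_1(x_{n+1})$.

Conversely, let $u\in D(x,t)$. By Lemma~\ref{lma:Bound}(1), $u\in D(x',s)$
with $x'\ll x$ and $s<t$. For all large $n$ we have
$\varphi_1(x')\leq\varphi_1(x_n)\leq(n+1)z_n$ and $s\leq k_n/(n+1)$, and
hence $u\leq k_n\varphi_2(z_n)$ by Lemma~\ref{lma:Bound}(2).

Thus the sequence is almost increasing and has the same upper bounds as
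$D(x,t)$. Its supremum exists by Paragraph~\ref{pgr:AlmInc}.
\end{proof}

\section{\texorpdfstring{Factorizing through $S_1\otimes Z$}{Factorizing
through the tensor product}}\label{sec:Factor}

We now use \eqref{eq:Formula} to prove the factorization theorem, and then
specialize it to \ca{s}.

\begin{thm}\label{thm:Main}
Suppose that $\varphi_1\colon S_1\to S_2$ is an almost divisible generalized
\CuMor{} and that $\varphi_2\colon S_2\to T$ is an almost unperforated one.
Then there is a generalized \CuMor{} $\beta\colon S_1\otimes Z\to T$ with
\[
\beta(x\otimes 1)=\varphi_2\varphi_1(x)\quad\text{for all }x\in S_1.
\]
When $\varphi_1$ and $\varphi_2$ are \CuMor{s}, $\beta$ can be taken to be a
\CuMor{}.
\end{thm}
\begin{proof}
Write $\varphi=\varphi_2\varphi_1$, and define
$\alpha\colon S_1\times Z\to T$ by
\[
\alpha(x,j)=j\varphi(x)\ \text{ for compact }j,
\qquad
\alpha(x,t)=\sup D(x,t)\ \text{ for soft }t.
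\]
By Paragraph~\ref{pgr:Tensor}, it is enough to prove that $\alpha$ is a
generalized \CuBimor{}, and a \CuBimor{} when $\varphi_1$ and $\varphi_2$
preserve $\ll$. Throughout, $(x_n,z_n)$ is a dividing sequence for $x$ and,
if $t$ is soft, $(k_n)$ is a numerator sequence for $t$.

\smallskip
\emph{Addition.} The definition gives $\alpha(0,t)=0=\alpha(x,0)$, and
$\alpha$ is biadditive on $S_1\times\NN$. Let $s,t$ be soft, let $(l_n)$ be a
numerator sequence for $s$, and let $(v_n,w_n)$ be a dividing sequence for
$v\in S_1$. Applying \eqref{eq:Formula} to the termwise sums, and then using
\eqref{eq:Sum}, we get
\begin{align*}
\alpha(x+v,t)&=\sup_n k_n\varphi_2(z_n+w_n)=\alpha(x,t)+\alpha(v,t),\\
\alpha(x,s+t)&=\sup_n\,(l_n+k_n)\varphi_2(z_n)=\alpha(x,s)+\alpha(x,t).
\end{align*}
For compact $j$ and soft $t$, the sequence $(jn+k_n)$ is a numerator sequence
for $j+t$. Therefore
\[
\alpha(x,j+t)=\sup_n\,(jn+k_n)\varphi_2(z_n)
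\leq\sup_n\bigl(j\varphi(x_{n+1})+k_n\varphi_2(z_n)\bigr)
\leq\alpha(x,j+t).
\]
The last inequality holds because $y=j\varphi_1(x_{n+1})+k_nz_n$ satisfies
$ny\leq(jn+k_n)\varphi_1(x_{n+1})$, so that $\varphi_2(y)\in D(x,j+t)$. By
\eqref{eq:Sum}, the second supremum in the display equals
$\alpha(x,j)+\alpha(x,t)$.

\smallskip
\emph{Order.} Both $j\varphi(x)$ and $D(x,t)$ grow with $x$. If $t\leq r$ in
$Z$, then either $r=t+c$ for some $c\in Z$, or $t$ is soft and $r$ is
compact. In the first case, additivity gives $\alpha(x,t)\leq\alpha(x,r)$. In
the second, the same inequality follows from
$k_n\varphi_2(z_n)\leq rn\varphi_2(z_n)\leq r\varphi(x)$.

\smallskip
\emph{Suprema.} Let $(v_i)$ in $S_1$ and $(t_i)$ in $Z$ be increasing, with
suprema $x$ and $t$. We need $\alpha(x,t)\leq\sup_i\alpha(v_i,t_i)$. If $t$
is compact, then $t_i=t$ for large $i$, and
$t\varphi(x)=\sup_i t\varphi(v_i)$ by (O4). If $t$ is soft, each
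$u\in D(x,t)$ lies in some $D(x',s)$ with $x'\ll x$ and $s\ll t$, by
Lemma~\ref{lma:Bound}(1). Then $u\leq\alpha(x',s)\leq\alpha(v_i,t_i)$ for
large $i$.

\smallskip
\emph{The relation $\ll$.} Assume now that $\varphi_1$ and $\varphi_2$
preserve $\ll$. Let $x'\ll x$ in $S_1$ and $s\ll t$ in $Z$. If one of $s,t$
is compact, call it $j$. Then $s\leq j\leq t$, and
\[
\alpha(x',s)\leq j\varphi(x')\ll j\varphi(x)\leq\alpha(x,t).
\]
Otherwise $s$ and $t$ are soft with $s<t$. Fix $n$ such that $x'\ll x_n$ and
$s\leq k_n/(n+1)$. Since $\varphi_1(x')\ll\varphi_1(x_n)\leq(n+1)z_n$, (O2)
and (O4) provide $z\ll z_n$ with $\varphi_1(x')\leq(n+1)z$. By
Lemma~\ref{lma:Bound}(2), (O3) and \eqref{eq:Formula},
\[
\alpha(x',s)\leq k_n\varphi_2(z)\ll k_n\varphi_2(z_n)\leq\alpha(x,t).
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:Algebras}
Consider cpc.\ order-zero maps $\theta_1\colon A_1\to A_2$ and
$\theta_2\colon A_2\to B$ with $\Cu(\theta_1)$ almost divisible and
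$\Cu(\theta_2)$ almost unperforated, for instance two pure maps. Then
$\Cu(\theta_2\theta_1)=\beta(-\otimes 1)$ for a generalized \CuMor{}
$\beta\colon\Cu(A_1)\otimes\Cu(\mathcal{Z})\to\Cu(B)$. When $\theta_1$ and
$\theta_2$ are \stHom{s}, $\beta$ can be taken to be a \CuMor{}.
\end{cor}
\begin{proof}
Take $\varphi_i=\Cu(\theta_i)$ in Theorem~\ref{thm:Main}.
\end{proof}

\begin{rmk}
No element of $S_2$ is approximated before the last step of the proof. The
first assertion of Theorem~\ref{thm:Main} therefore holds when $S_2$ is any
positively ordered monoid. It is enough that the almost divisible map
$\varphi_1$ and the almost unperforated map $\varphi_2$ be order-preserving
monoid morphisms whose composition preserves suprema of increasing sequences.
\end{rmk}

\begin{rmk}
Our $\alpha$ agrees with the bimorphism of \cite{BV25}, so the arguments of
\cite[Section~6]{BV25} that use its explicit form are unaffected. Indeed,
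their supremum runs over the larger set of all $\varphi_2(y)$ with
$my\leq l\varphi_1(x)$ and $l/m<t$. For such $y$ and any $y'\ll y$, we have
$my'\ll l\varphi_1(x)$, and so $my'\leq l\varphi_1(x')$ for some $x'\ll x$.
Thus $\varphi_2(y')\in D(x,t)$, and (O2) gives
$\varphi_2(y)\leq\alpha(x,t)$.
\end{rmk}

\end{document}
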